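# Precision Early Universe Cosmology from Gravitational Waves without a Source Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The causal tail of a stochastic gravitational wave background depends on the equation of state $w=1/3+\delta w$ and on the free-streaming fraction $f_{\rm FS}$. Existing forecasts assume a spectrum for the source, and for small parameters they measure only $\delta w+16f_{\rm FS}/15$. We remove both restrictions. In exact radiation domination, the strain autocorrelation of every causal source vanishes at lags longer than twice the duration of the source. Correlations at longer lags are pure propagation effects, and we find them in closed form at first order. For a loud, white signal whose source is known only to have ended by conformal time $\tau_f$, the optimal error is $\sigma_w=\frac23\sqrt{2\tau_f/T_{\rm obs}}$. Ignorance of a source lasting a third of a Hubble time thus costs only 15%. We also solve the free-streaming equation for causal waves at arbitrary $f_{\rm FS}$ and frequency. The solution separates $f_{\rm FS}$ from a constant $\delta w$, at a cost in precision that we calculate.

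## 1 Introduction

A stochastic background of gravitational waves (GWs) records both its production and the universe it has crossed. To learn about the second, one needs some knowledge of the first. Causality provides it: a local source of finite duration gives $\Omega_{GW}\propto k^3$ at low frequency during radiation domination [1,2]. A different equation of state, or relativistic free-streaming particles [3], changes this slope [4].

Brzeminski, Hook and Marques-Tavares [5] turned this into a forecast. They found that a loud phase transition would let LISA measure $w$ or $f_{\rm FS}$ at the $10^{-3}$ level, with DECIGO doing considerably better. Later work added astrophysical foregrounds [6], interacting radiation [7] and the QCD crossover [8].

Two limitations pointed out in Ref. [5] remain in the forecasts we know. The first is that the source spectrum is assumed. Every source has model-dependent corrections of order $k^5,k^7,\dots$, which can be much larger than the effect being measured. The second is that $\delta w$ and a small $f_{\rm FS}$ are degenerate. Indeed, the approximate free-streaming transfer function of Refs. [4,6] has exactly the form produced by a constant $w$.

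The Cosmic Microwave Background suggests a way forward. There, causality is tested most cleanly in real space, where causal correlations vanish beyond a fixed angle [9,10]. For GWs the corresponding variable is the time lag between two measurements of the strain. We show that in exact radiation domination the whole source spectrum, including its peak, is confined to a finite range of lags. Outside that range one can measure $w$ and $f_{\rm FS}$ with no model of the source. We find the optimal sensitivity of this measurement and give an estimator with controlled bias for every causal source.

Several ingredients are known. GWs obey Huygens' principle in radiation domination and develop a tail otherwise [11]. Boybeyi et al. [12] recently showed how the tail of a single burst records the trace of the stress tensor. They also announce an application to backgrounds of bursts, which we have not seen. Compact support of causal correlators has been used to derive analyticity properties of spectra [13,14]. Our representation of the mode function is the standard one of scattering theory [15], and the free-streaming equation has a series solution for inflationary initial conditions [16]. To our knowledge, the lag test, its sensitivity, the exact causal free-streaming solution and the separation of the two parameters are new.

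Section 2 presents the sensitivities and Sec. 3 applies them to the benchmarks of Ref. [5]. Section 4 derives the propagation formulas, and Sec. 5 concludes. The statistical calculations are in the Appendix.

## 2 Sensitivity to the causal tail of an unknown source

We set $a=1$ today, so that $k$ is the observed angular frequency and conformal time $\tau$ is measured in seconds. We abbreviate $f\equiv f_{\rm FS}$. Each polarization obeys [3,4]

$$h''+2\mathcal H h'+k^2h+24f\,\mathcal H^2\!\int_{\tau_i}^{\tau}\!d\tau'\,K\big(k(\tau-\tau')\big)h'(\tau')=J(k,\tau),\tag{2.1}$$

$$K(x)=\frac{j_2(x)}{x^2}=\frac1{16}\int_{-1}^1d\mu\,(1-\mu^2)^2e^{i\mu x}.$$

The free-streaming particles are massless and decouple before the source turns on.

We call a source *causal* if it has three properties:

- It is statistically homogeneous and isotropic.
- It acts only for $0<\tau_i\le\tau\le\tau_f$.
- Its stresses at two events are uncorrelated unless their past light cones meet after $\tau_i$.

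The duration may be many Hubble times.

Take $\mathbf k$ along the $z$ axis. The transverse-traceless projection is then a contraction with fixed tensors, so it does not spoil locality. Summing over polarizations,

$$\langle aJ(k,\tau_1)\,aJ^*(k,\tau_2)\rangle\propto\int dz\,e^{ikz}\,\xi(\tau_1,\tau_2,z),\qquad \xi=0\ \text{ for }\ |z|>\tau_1+\tau_2-2\tau_i .\tag{2.2}$$

The function $\xi$ is real, even in $z$ and symmetric in $\tau_1,\tau_2$. It may contain delta functions. We write $d\xi=\xi\,d\tau_1d\tau_2dz$ and assume that $\int|d\xi|$ is finite.

Let $\psi(k,\tau)$ be the complex amplitude of the late-time wave produced by a unit impulse in $aJ$ at time $\tau$. For $\delta w=f=0$ it is $e^{ik\tau}$. With a suitable normalization of $\xi$, the strain spectrum $S\propto\Omega_{GW}/k^3$ is

$$S(k)=\int d\xi\;e^{ikz}\,\psi(k,\tau_1)\,\psi^*(k,\tau_2).\tag{2.3}$$

The $k^3$ tail corresponds to the plateau $S_0=\int d\xi$, which we assume is nonzero. We also define $\Lambda=\int|d\xi|/S_0$, which equals one when $\xi\ge0$. For an impulsive source at $\tau_*$, the transfer function of Ref. [5] is $F=|\psi(k,\tau_*)|^2$.

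### 2.1 Lag correlations and Fisher matrix

The strain autocorrelation is $C(t)=\int\frac{dk}{2\pi}S(k)e^{-ikt}$. For $\delta w=f=0$, Eq. (2.3) becomes $S=\int d\xi\,e^{iku}$ with $u=z+\tau_1-\tau_2$. Equation (2.2) gives $|u|\le2\max(\tau_1,\tau_2)-2\tau_i$. Therefore

$$\boxed{\,C(t)=0\quad\text{for}\quad|t|>L\equiv2(\tau_f-\tau_i).\,}\tag{2.4}$$

This is exact for every causal source. The $k^5$ correction, all higher corrections and the peak lie inside $|t|\le L$.

Away from radiation domination, Sec. 4 shows that

$$\psi(k,\tau)=e^{ik\tau}\Big[1+\int_0^\infty dt\,e^{ikt}B(t,\tau)\Big].\tag{2.5}$$

To first order in $\delta w(\tau)$ and in a constant $f$,

$$B(t,\tau)=-\frac34\int_{\tau+t/2}^\infty\!d\tau'\,\frac{\delta w(\tau')}{\tau'^2}-f\left[\frac{4/3}{t+2\tau}+\frac14\int_0^2d\lambda\,\frac{\lambda^2(2-\lambda)^2}{t+\lambda\tau}\right].\tag{2.6}$$

Insert this in Eq. (2.3). The correction to $\psi^*$ contributes only at lags $t\le u\le L$. Any first-order change in $\xi$ itself is also confined to $|t|\le L$. Hence

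$$C(t)=\int d\xi\;B(t-u,\tau_1)\qquad(t>L).\tag{2.7}$$

For constant $\delta w$ this can be written as

$$C(t)=-\int d\xi\int\frac{d\nu(\lambda)}{t+y},\qquad y=\lambda\tau_1-u,\tag{2.8}$$

$$d\nu=\Big[\big(\tfrac32\delta w+\tfrac43f\big)\,\delta(\lambda-2)+\tfrac14f\,\lambda^2(2-\lambda)^2\Big]d\lambda,\qquad0\le\lambda\le2 .$$

At long lags $C\to-\kappa S_0/t$, where

$$\kappa=\int d\nu=\tfrac32\delta w+\tfrac85f .$$

The familiar spectral tilt is $2\kappa$. An unknown source can add a spurious tilt to a fit in frequency space. At $t>L$ it can only reshape a signal that is already proportional to $\delta w$ and $f$.

To obtain sensitivities, we treat the data as stationary and Gaussian, with duration $T_{\rm obs}\gg\tau_f$. The spectrum $N(k)$ of noise and foregrounds is taken as known. When the source is unknown, the information about a change $\delta S$ is the part that no change $p$ of the source can absorb [17]:

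$$\mathcal I=\frac{T_{\rm obs}}2\,\inf_p\int_{-\infty}^\infty\frac{dk}{2\pi}\,\frac{(\delta S-p)^2}{(S+N)^2}.\tag{2.9}$$

We evaluate this at $\delta w=f=0$. Setting $p=0$ reproduces the Fisher matrix of Ref. [5] in both the loud and the weak limit.

Exact results follow for a *reference signal*: a spatially white impulse at $\tau_*=\tau_i$, observed in white noise with $\Sigma=S_0+N$. The observer knows only that the source is causal and confined to $[\tau_i,\tau_f]$. By Eq. (2.4), $p$ cannot alter the lags $|t|>L$. Appendix A.1 shows that it can absorb anything at $|t|<L$. Parseval's theorem then gives

$$\mathcal I_{ab}=T_{\rm obs}\frac{S_0^2}{\Sigma^2}\int_L^\infty dt\;\partial_aB(t,\tau_*)\,\partial_bB(t,\tau_*).\tag{2.10}$$

For a known source the integral starts at zero. We quote errors for the reference signal in the loud limit. They should otherwise be multiplied by $\Sigma/S_0$.

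### 2.2 Equation of state

For $f=0$ and constant $\delta w$, we have $B=-\frac32\delta w/(t+2\tau_*)$. Since $L+2\tau_*=2\tau_f$,

$$\sigma_w^{\rm known}=\frac23\sqrt{\frac{2\tau_*}{T_{\rm obs}}},\qquad\boxed{\ \sigma_w^{\rm unknown}=\frac23\sqrt{\frac{2\tau_f}{T_{\rm obs}}}\ }.\tag{2.11}$$

The first expression is the loud, wide-band limit of the forecast in Ref. [5]. Marginalizing over all causal sources costs only $\sqrt{\tau_f/\tau_*}$. For a duration $\tau_*/3$, which corresponds to their benchmark $\beta/H=3$, this is a factor of 1.15.

**Arbitrary sources.** A general source smears the tail through the variable $y$ in Eq. (2.8). The resulting bias can be made small without knowing $\xi$. Define

$$Y=2(\tau_f+L),\qquad s=\frac{Y}{t+\tau_f},\qquad p_n(s)=\sum_{j=0}^n(2j+1)P_j(1-2s),$$

where $P_j$ are Legendre polynomials. From the measured, noise-subtracted correlation $\hat C$, form

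$$\hat\kappa_n=-\frac1{S_0}\int_{\tau_f+2L}^\infty dt\;s\,p_n(s)\,\hat C(t).\tag{2.12}$$

Appendix A.2 shows that, for every causal source with $S+N\le\Sigma$ and at first order in constant $\delta w$ and $f$,

$$\sigma(\hat\kappa_n)\le(n+1)\frac{\Sigma}{S_0}\sqrt{\frac{Y}{T_{\rm obs}}},\qquad|\langle\hat\kappa_n\rangle-\kappa|\le\frac{0.39\,(n+1)}{5.8^{\,n}}\,\Lambda\big(\tfrac32|\delta w|+\tfrac85f\big).\tag{2.13}$$

The bias vanishes in exact radiation domination. Otherwise it falls geometrically with $n$, while the statistical error grows only linearly. For $n=2$ the numerical factor in the bias is below $0.04$.

Since $Y\le6\tau_f$, an upper bound on $\tau_f$ suffices to build the estimator. The plateau, which equals $\int_{-L}^LC\,dt$ at zeroth order, is needed only to the relative accuracy wanted for $\kappa$.

**Colored noise.** Equation (2.4) holds whatever the noise, but the sensitivity changes. Suppose we discard frequencies below $k_1$, and $S+N\le\Sigma$ above it. Let $d(k)$ be the Fourier transform of the part of $\delta C$ at $|t|>L$. For $2k_1L<\pi$, Appendix A.3 shows that

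$$\mathcal I\ge\frac{T_{\rm obs}}{2\Sigma^2}\left[\int_{-\infty}^\infty\frac{dk}{2\pi}\,d^2-\frac1{1-2k_1L/\pi}\int_{-k_1}^{k_1}\frac{dk}{2\pi}\,d^2\right].\tag{2.14}$$

It also extends the bound to noise that rises as $k^2$ at high frequency.

As an example, take the reference signal with $\tau_f=4\tau_*/3$ and $k_1=0.15/\tau_f$. The cut raises $\sigma_w^{\rm unknown}$ by less than a factor of 2.5. The result is within a factor of 1.5 of what a known source would give with the same cut.

**Temperature dependence.** For $f=0$, differentiating Eq. (2.7) gives

$$\frac{dC}{dt}=\frac38\int d\xi\,\frac{\delta w(\tau')}{\tau'^2},\qquad\tau'=\frac{t+\tau_1+\tau_2-z}{2}.\tag{2.15}$$

Each lag measures $\delta w$ within a window of conformal time of length $L$. For the reference signal, it measures $\delta w$ at the single time $\tau'=\tau_*+t/2$.

Let $\delta w$ be constant in a bin $\tau_f\le\tau_a<\tau'<\tau_b$ and arbitrary elsewhere. At the corresponding lags, $B$ equals $-\frac34\delta w/\tau'$ plus an unknown constant from later times. Projecting out that constant in Eq. (2.10) gives

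$$\sigma_w^{-2}=\frac{9T_{\rm obs}}8\left[\frac1{\tau_a}-\frac1{\tau_b}-\frac{\ln^2(\tau_b/\tau_a)}{\tau_b-\tau_a}\right].\tag{2.16}$$

For the factor-of-three bins used in Ref. [5], this is $\sigma_w=3.75\sqrt{\tau_a/T_{\rm obs}}$. It is marginalized over the source and over the rest of the expansion history.

### 2.3 Free-streaming fraction

For an impulsive source, Eqs. (2.5) and (2.6) give the first-order transfer function at all $x=k\tau_*$:

$$\ln F=-\big(3\delta w+\tfrac83f\big)\,g(2x)-\frac f2\int_0^2d\lambda\,\lambda^2(2-\lambda)^2g(\lambda x),\qquad g(x)=\int_0^\infty\frac{\cos xs}{1+s}\,ds .\tag{2.17}$$

Its limits are

$$\ln F\simeq\begin{cases}\big(3\delta w+\frac{16}5f\big)\ln x+\text{const}-\pi\big(3\delta w+\frac{44}{15}f\big)x, & x\ll1,\\[4pt]-\big(\frac34\delta w+2f\big)/x^2, & x\gg1.\end{cases}\tag{2.18}$$

Only the logarithm involves the degenerate combination. The approximation of Refs. [4,6] replaces $f$ by $\delta w=16f/15$ at all frequencies, and so underestimates the sub-horizon effect by a factor of $5/2$.

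The bracket in Eq. (2.6) is at least $\frac85/(t+2\tau)$, by Eq. (4.6) below. If $\delta w$ is known, this gives

$$\sigma_f\le\tfrac58\sqrt{2\tau_f/T_{\rm obs}}\tag{2.19}$$

for an unknown source.

**Measuring both parameters.** Set $v=2\tau_*/(t+2\tau_*)$, which runs from $0$ to $\tau_*/\tau_f$ for $t>L$. Then

$$B=-\frac v{2\tau_*}\Big[\kappa+\frac{4f}{15}\big(R(v)-1\big)\Big],\qquad R(v)=30\int_0^1db\,\frac{b^2(1-b)^2}{1-bv}.\tag{2.20}$$

The Fisher integral becomes $\int B^2dt=(2\tau_*)^{-1}\int[\cdots]^2dv$. A change in $\delta w$ adds a constant to the bracket. At $f=0$ and small $\delta w\neq0$, a change in $\tau_*$ adds a multiple of $v$.

Let $D$ be the squared $L^2$ distance of $R$ from these nuisance functions. Then $\sigma_f=\frac{15}4\sqrt{2\tau_*/(D\,T_{\rm obs})}$. For $L\ll\tau_*$, Appendix A.4 gives

$$\begin{aligned}
\delta w\text{ free:}&\quad D=\frac{10\pi^2}{21}-\frac{875}{192},&&\sigma_f\simeq14\sqrt{\tau_*/T_{\rm obs}},\\
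\delta w\text{ and }\tau_*\text{ free:}&\quad D=\frac{10\pi^2}{21}-\frac{75}{16},&&\sigma_f\simeq48\sqrt{\tau_*/T_{\rm obs}}.
\end{aligned}\tag{2.21}$$

For $\tau_f=10\tau_*/9$, the last coefficient is below 95.

The second line also controls the effect of an extended source. Expand $1/(t+y)$ about $y=2\tau_*$. The zeroth and first orders are the two functions just removed, so the false value of $f$ induced by $\delta w$ is $O(\Lambda\,\delta w\,L^2/\tau_*^2)$.

The two effects remain distinct in principle for longer sources. Equation (2.8) is a Stieltjes transform, so it determines the underlying density in $y$. The contribution of $\delta w$ lies at $y=\tau_1+\tau_2-z\ge2\tau_i$. If $L<2\tau_i$, only free streaming contributes on $L<y<2\tau_i$. There its density is a quartic polynomial with leading coefficient $\frac f4\int d\xi\,\tau_1^{-5}$. Unless this moment vanishes, which is impossible for $\xi\ge0$, no source in the same time window can make a constant $\delta w$ imitate $f\neq0$.

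Some assumption about the time dependence of $\delta w$ is necessary. Equating the two terms of Eq. (2.6) shows that, for an impulse and at first order, free streaming is reproduced exactly by

$$\delta w(\tau)=\frac{8f}9\left[1+6\int_0^1db\,\frac{b^2(1-b)^2}{(1-b\tau_*/\tau)^2}\right].\tag{2.22}$$

This history falls from $8f/3$ at $\tau_*$ to $16f/15$ at late times.

**Large free-streaming fractions.** For $w=1/3$ and any $f$, the transfer function is exactly

$$F(x)=\Big|\,x\int_0^\infty dq\,e^{-qx}\,\varphi(1+iq)\Big|^2,\tag{2.23}$$

where $\varphi$ is the convergent series (4.4). For $f>5/32$ and small $x$,

$$F\propto x\left[1+\frac{\cos(2\omega\ln x-2\theta)}{\cosh\pi\omega}+O(x^{1/2})\right],\qquad\omega=\sqrt{\tfrac85f-\tfrac14},\tag{2.24}$$

with the phase $\theta$ given in Sec. 4.2. The oscillation amplitude, left unspecified in Ref. [5], is therefore exactly $1/\cosh\pi\omega$. At $f=0.4$ it is $0.28$. No extended source can make it larger. The approximation of Ref. [4] implies the same amplitude, and Eq. (2.24) shows that this feature survives in the full equation.

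## 3 Implications for benchmark models

We use $T_{\rm obs}=10^8\,$s and the standard relation $\tau\simeq61\,{\rm s}\,(10^5\,{\rm GeV}/T)(100/g_\star)^{1/6}$. The table evaluates the results of Sec. 2 for the loud reference signal. All rows but the last take $\tau_f=4\tau_*/3$. These are sample-variance limits for one channel, not forecasts with instrumental noise curves.

| Measurement | Error in units of $\sqrt{\tau_*/T_{\rm obs}}$ | $T_*=10^5$ GeV | $T_*=10^7$ GeV |
|---|---|---|---|
| $\delta w$, known source | 0.94 | $7.4\times10^{-4}$ | $7.4\times10^{-5}$ |
| $\delta w$, unknown source | 1.09 | $8.5\times10^{-4}$ | $8.5\times10^{-5}$ |
| $\delta w$ in $\tau_f<\tau<3\tau_f$ | 4.3 | $3.4\times10^{-3}$ | $3.4\times10^{-4}$ |
| $f$, unknown source | $\le1.03$ | $\le8.0\times10^{-4}$ | $\le8.0\times10^{-5}$ |
| $f$, with $\delta w,\tau_*$ free and $L\ll\tau_*$ | 48 | $3.7\times10^{-2}$ | $3.7\times10^{-3}$ |

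### 3.1 $\sigma_w\lesssim10^{-3}$

According to Ref. [5], the trace anomaly of the Standard Model and of its TeV-scale extensions gives $|\delta w|\sim10^{-4}$–$10^{-3}$. Equation (2.11) reaches $10^{-3}$ if the source has ended by $\tau_f\simeq110\,$s, at a temperature of about $5\times10^4\,$GeV. The relevant frequencies are around and below a millihertz. If the signal is loud there, this benchmark needs no calculation of the spectrum of the transition.

### 3.2 $\sigma_w\lesssim10^{-5}$

A single extra degree of freedom, such as a thermal axion, shifts $\delta w$ by about $10^{-5}$ [5]. Here Eq. (2.11) acts as a limit, because noise can only reduce the information (2.9). For the reference signal, no unbiased source-independent analysis of one channel reaches $10^{-5}$ unless $\tau_f\lesssim0.011\,$s. The source must therefore have ended above about $5\times10^8\,$GeV.

### 3.3 $\sigma_f\lesssim10^{-2}$

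A decoupled relativistic species gives $f\sim10^{-2}$ [5]. For a loud transition at $10^5\,$GeV, its tail is about twelve standard deviations from zero. Showing that the tail comes from free streaming, and not from a constant $w>1/3$, is harder. By Eq. (2.21), a $3\sigma$ distinction needs a short source with $\tau_*\lesssim0.5\,$s. This corresponds to $T_*\gtrsim10^7\,$GeV and to the frequency range of DECIGO.

## 4 Propagation through the early universe

### 4.1 Derivation of the mode function

We first set $w=1/3$ and keep $f>0$ arbitrary. In this subsection $x=k\tau$, and Eq. (2.1) reads

$$(x^2h_x)_x+x^2h+24f\int_{x_i}^xdx'\,K(x-x')\,h_x(x')=\frac{x^2J}{k^2}.\tag{4.1}$$

The response to a general source follows from one solution of the adjoint equation,

$$(x^2\chi_x)_x+x^2\chi-24f\,\partial_x\!\int_x^\infty dx'\,K(x'-x)\,\chi(x')=0.\tag{4.2}$$

We try $\chi=-i\int d\zeta\,\varphi(\zeta)\,e^{ix\zeta}$, integrated along $\zeta=1+iq$ with $q>0$. Direct calculation gives

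$$\big[\partial_xx^2\partial_x+x^2\big]e^{ix\zeta}=\partial_\zeta(\zeta^2-1)\partial_\zeta\,e^{ix\zeta},\qquad-\partial_x\!\int_x^\infty dx'\,K(x'-x)\,e^{ix'\zeta}=M(\zeta)\,e^{ix\zeta},$$

where

$$M(\zeta)=\frac1{16}\int_{-1}^1d\mu\,(1-\mu^2)^2\frac{\zeta}{\zeta+\mu}=\frac1{16}\int_{-1}^1d\mu\,\frac{(1-\mu^2)^2}{1-\mu^2/\zeta^2}.$$

For ${\rm Re}\,\zeta\ge1$ we have $|M|\le1/12$. On the real axis, $M$ falls from $1/12$ at $\zeta=1$ to $1/15$ at infinity.

Now integrate by parts twice in $\zeta$. The boundary term at $\zeta=1$ carries a factor $\zeta^2-1$ and vanishes if $\varphi$ is regular there. The integro-differential equation then reduces to an ordinary differential equation of Legendre type:

$$\boxed{\ \frac{d}{d\zeta}\Big[(\zeta^2-1)\frac{d\varphi}{d\zeta}\Big]+24f\,M(\zeta)\,\varphi=0,\qquad\varphi(1)=1.\ }\tag{4.3}$$

Its regular solution is

$$\varphi=\sum_{n\ge0}(-f)^n\varphi_n,\qquad\varphi_0=1,\qquad\varphi_{n+1}(\zeta)=\int_1^\zeta\frac{24\,d\zeta'}{\zeta'^2-1}\int_1^{\zeta'}d\zeta''\,M(\zeta'')\,\varphi_n(\zeta'').\tag{4.4}$$

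Induction along straight paths gives $|\varphi_n|\le|\zeta-1|^n/(n!)^2$ for ${\rm Re}\,\zeta\ge1$. The series therefore converges for every $f$.

For $|\zeta|>1$, $M$ is analytic in $\zeta^{-2}$. Infinity is thus a regular singular point, with exponents $-\frac12\pm\sqrt{\frac14-\frac85f}$. In particular, $\varphi$ decays and $\varphi'$ is integrable.

Define $\psi=x\chi$. Integrating by parts once and rotating the contour onto the real axis gives

$$\psi=xe^{ix}\!\int_0^\infty dq\,e^{-qx}\varphi(1+iq)=e^{ix}\Big[1+\int_0^\infty ds\,e^{ixs}\varphi'(1+s)\Big].\tag{4.5}$$

This has the form (2.5), with the exact kernel $B(t,\tau)=\varphi'(1+t/\tau)/\tau$.

It remains to check that $\psi$ is the impulse response. Put $H=xh\propto ah$. Since $K=O(x^{-3})$, the memory term in the equation for $H_{xx}+H$ is bounded by a constant times $x^{-2}\sup_{x'\le x}(|H|+|H_x|)$. Grönwall's inequality then shows that $H$ and $H_x$ stay bounded.

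Multiply Eq. (4.1) by $\chi$, integrate up to $X$, and use Eq. (4.2). The memory term leaves the remainder

$$24f\int_X^\infty dx\,\chi(x)\Big[K(x-X)\,h(X)-\int_{x_i}^Xdx'\,K(x-x')\,h_x(x')\Big].$$

This tends to zero as $X\to\infty$, because $\chi$, $h$ and $h_x$ are all $O(1/x)$. What survives is

$$\lim_{X\to\infty}\big(\psi H_x-\psi_xH\big)=\frac1{k^2}\int dx\;\psi\,xJ .$$

Since $\psi\to e^{ix}$, the left side is the complex amplitude of the late-time wave. The same argument with $\psi^*$ gives the amplitude of the oppositely moving wave. This establishes Eqs. (2.3) and (2.23).

### 4.2 Small and large free-streaming fractions

**Small $f$.** Integrating $M$, and then integrating by parts with $\mu(1-\mu^2)^2=-\frac16\partial_\mu(1-\mu^2)^3$, gives

$$\int_1^{1+s}M\,d\zeta=\frac s{15}+\frac s{96}\int_{-1}^1d\mu\,\frac{(1-\mu^2)^2(1-\mu)}{s+1+\mu}.$$

With $\lambda=1+\mu$, it follows that

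$$\varphi_1'(1+s)=\frac1{s+2}\left[\frac85+\frac14\int_0^2d\lambda\,\frac{\lambda^2(2-\lambda)^3}{s+\lambda}\right]=\frac{4/3}{s+2}+\frac14\int_0^2d\lambda\,\frac{\lambda^2(2-\lambda)^2}{s+\lambda}.\tag{4.6}$$

This is the free-streaming term in Eq. (2.6).

The truncation error is easily bounded. On the real axis each $\varphi_n$ is nonnegative and nondecreasing, so $0\le\varphi_{n+1}'\le\varphi_1'\varphi_n$ and $\varphi_n\le\varphi_1^n/n!$. Also $\varphi_1\le2\ln(1+s/2)$. The relative error of the first-order $B$ is therefore at most $(1+t/2\tau)^{2f}-1$.

**Adding $\delta w$.** At first order the two effects add, so we may set $f=0$. Then $\psi$ solves $\psi''+(k^2-a''/a)\psi=0$, with $a''/a=-3\delta w/(2\tau^2)$. The Born approximation gives

$$\delta\psi=\int_\tau^\infty d\tau'\,\frac{\sin k(\tau'-\tau)}k\,\frac{a''}a\,e^{ik\tau'}=\frac{e^{ik\tau}}2\int_0^\infty dt\,e^{ikt}\int_{\tau+t/2}^\infty d\tau'\,\frac{a''}a .$$

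This is the remaining term in Eq. (2.6).

**Large $f$.** For $f>5/32$ the exponents at infinity are $-\frac12\pm i\omega$. Because $\varphi$ is real on the real axis,

$$\varphi=A\,\zeta^{-1/2+i\omega}+A^*\zeta^{-1/2-i\omega}+O(\zeta^{-5/2}),\qquad A\ne0 .$$

Insert this in $\psi=-ix\int_1^\infty\varphi\,e^{ix\zeta}d\zeta$, and define $c=A\,\Gamma(\frac12+i\omega)=|c|e^{i\theta}$. At small $x$,

$$\psi=e^{-i\pi/4}\Big[c\,e^{-\pi\omega/2}x^{1/2-i\omega}+c^*e^{\pi\omega/2}x^{1/2+i\omega}\Big]+O(x).$$

Squaring gives Eq. (2.24).

For an extended source, set $\gamma_j=c\,\tau_j^{1/2-i\omega}$. Equation (2.3) becomes

$$S\simeq2k\Big[\cosh\pi\omega\int d\xi\,\gamma_1\gamma_2^*+{\rm Re}\Big(k^{-2i\omega}\!\int d\xi\,\gamma_1\gamma_2\Big)\Big].$$

The kernel $\int dz\,\xi$ is a real covariance, so Cauchy–Schwarz gives $|\int d\xi\,\gamma_1\gamma_2|\le\int d\xi\,\gamma_1\gamma_2^*$. The oscillation amplitude is thus at most $1/\cosh\pi\omega$.

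## 5 Conclusion

Precision cosmology with the causal tail does not require a model of the source. Causality confines the source to lags $|t|\le2(\tau_f-\tau_i)$, and longer lags measure propagation alone. For the reference signal, the optimal error exceeds the known-source error by just $\sqrt{\tau_f/\tau_*}$. The exact free-streaming solution also shows that $f_{\rm FS}$ and a constant $\delta w$ can be measured separately, although with much lower precision than either alone.

These results have limits. The sensitivities are first order in $\delta w$ and $f_{\rm FS}$, and they assume that the mean noise and foregrounds are known. Optimality is established for the reference signal. For other sources we have the bounds (2.13) and (2.14).

Most importantly, the source must end. Sound waves that persist until the observed modes enter the horizon produce their own $k^3\ln^2k$ tail [2,18]. In such a case $\tau_f$ must cover their lifetime, and the error grows as $\sqrt{\tau_f}$. The main theoretical input needed for the measurement is then a reliable bound on that lifetime.

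## A Calculation of the sensitivities

### A.1 Lags that the source can imitate

The reference source is $\delta(\tau-\tau_*)\,n_{ij}(\mathbf x)$, with $n_{ij}$ white. Add a small second impulse at time $\tau_*+r$, where $0<r\le L/2$. Take it proportional to the average of $n_{ij}$ over a sphere of radius $r$. The new source is causal.

The wave amplitude is multiplied by $1+\epsilon\,e^{ikr}\sin(kr)/(kr)$, so $\delta S=\epsilon S_0\sin(2kr)/(kr)$. In lag space this is a multiple of the indicator function of $|t|<2r$. These indicators span a dense subspace of the even functions in $L^2[-L,L]$. This proves Eq. (2.10).

### A.2 The estimator

For an even filter $W(t)$ with Fourier transform $\tilde W$, Gaussian statistics give

$${\rm Var}\int dt\,W\hat C=\frac2{T_{\rm obs}}\int\frac{dk}{2\pi}\,\tilde W^2(S+N)^2 .$$

A filter $V$ on positive lags is equivalent to $W=V(|t|)/2$, so its variance is at most $(\Sigma^2/T_{\rm obs})\int V^2dt$. For $V=s\,p_n$,

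$$\int V^2dt=Y\int_0^1p_n^2\,ds=Y(n+1)^2 .$$

This is the first bound in Eq. (2.13).

For the bias, Eq. (2.2) implies $-L\le y\le2\tau_f+L$. Thus $b=(\tau_f-y)/Y$ satisfies $|b|\le1/2$, and

$$\int_{\tau_f+2L}^\infty dt\,\frac{s\,p_n}{t+y}=\int_0^1ds\,\frac{p_n}{1-bs}\equiv1+e_n(b).$$

By Legendre orthogonality, $\int_0^1p_n\,q\,ds=q(0)$ for every polynomial $q$ of degree at most $n$. Orthogonality to $s,\dots,s^n$, together with $p_n(0)=(n+1)^2$, gives the Rodrigues formula

$$s\,p_n=\frac{n+1}{n!}\,\frac{d^n}{ds^n}\big[s^{n+1}(1-s)^n\big].$$

Integrating by parts $n$ times,

$$|e_n|=(n+1)|b|^{n+1}\int_0^1ds\,\frac{s^{n+1}(1-s)^n}{(1-bs)^{n+1}}\le(n+1)(3-2\sqrt2)^n(2\ln2-1).$$

Here we used $|b|s(1-s)/(1-bs)\le3-2\sqrt2$ and $|b|\int_0^1s\,ds/(1-bs)\le2\ln2-1$. Integrating against $|d\xi|\,|d\nu|/S_0$ gives the second bound.

### A.3 Colored noise

Let $\|\cdot\|$ be the $L^2(dk/2\pi)$ norm and $\|\cdot\|_<$ its restriction to $|k|<k_1$. Absorb the short-lag part of $\delta S$ into $p$.

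Since $p$ has lag support in $[-L,L]$, it is orthogonal to $d$ and obeys $|p(k)|^2\le2L\|p\|^2$. Hence $\|p\|_<^2\le\vartheta\|p\|^2$ with $\vartheta=2k_1L/\pi$, and

$$\|d-p\|^2-\|d-p\|_<^2\ge\|d\|^2+\|p\|^2-\big(\|d\|_<+\sqrt\vartheta\,\|p\|\big)^2\ge\|d\|^2-\frac{\|d\|_<^2}{1-\vartheta}.$$

This is Eq. (2.14).

If instead $S+N\le\Sigma(1+k^2/k_2^2)$, use $(\sin x/x)^2\le1/(1+x^2/3)$. The weight in Eq. (2.9) is then at least ${\rm sinc}^4(kt_2/2)/\Sigma^2$, with $t_2=\sqrt{12}/k_2$. Multiplication by ${\rm sinc}^2(kt_2/2)$ convolves lag functions with a unit-area triangle of half-width $t_2$. The bound therefore holds for the smoothed $\delta C$, with $L\to L+t_2$.

In the example of Sec. 2.2, put $x=2k\tau_f\le0.3$. Then

$$d=-3\delta w\,S_0\big[g(x)\cos(x/4)-\tilde g(x)\sin(x/4)\big],$$

where $\tilde g\in(0,\pi/2)$ is the sine counterpart of $g$. The bracket lies between $0$ and $g$. Therefore $\|d\|_<^2/\|d\|^2\le E(0.3)$, where $E(X)=\frac2\pi\int_0^Xg^2dx$.

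With $\ell=-\gamma_E-\ln x$, the expansion

$$g=\ell+\frac{\pi x}2-\Big(\frac\ell2+\frac34\Big)x^2-\frac{\pi x^3}{12}+\dots$$

integrates to $E(0.3)\simeq0.793$ and $E(0.225)\simeq0.735$. In units of the uncut unknown-source information, the unknown source retains at least $1-0.793/0.952\simeq0.167$. The known source retains $\frac43(1-0.735)\simeq0.353$. These values give the factors quoted in the text.

### A.4 The joint measurement

Integrating Eq. (2.20) over $v$ first gives

$$\int_0^1R\,dv=\frac{35}{24},\qquad\int_0^1vR\,dv=\frac56 .$$

For the square of $R$, substitute $r=1-b$ and use

$$\int_0^1\!\!\int_0^1dr\,dr'\,r^mr'^n\,\frac{\ln(r/r')}{r-r'}=\frac{Z_m+Z_n}{m+n+1},\qquad Z_m=\sum_{j>m}\frac1{j^2}.$$

The weight is $30(r^2-2r^3+r^4)$, so

$$\int_0^1R^2dv=1800\Big(\frac{Z_2}{105}-\frac{Z_3}{84}+\frac{Z_4}{252}\Big)=\frac{10\pi^2}{21}-\frac{175}{72}.$$

Removing the constant subtracts $(35/24)^2$. Removing the linear Legendre component subtracts a further $3(5/24)^2$. This gives Eq. (2.21).

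For finite $v_0=\tau_*/\tau_f$, the quadratic Legendre component alone gives a lower bound. Since $R=\sum_n60v^n/[(n+3)(n+4)(n+5)]$,

$$D\ge5v_0\left[\sum_{n\ge2}\frac{60\,n(n-1)\,v_0^n}{(n+1)(n+2)(n+3)^2(n+4)(n+5)}\right]^2.$$

At $v_0=0.9$, the terms up to $n=10$ sum to $0.0266$. Thus $D>3.18\times10^{-3}$ and $\sigma_f<95\sqrt{\tau_*/T_{\rm obs}}$.

## References

1. C. Caprini, R. Durrer, T. Konstandin and G. Servant, arXiv:0901.1661.
2. R.-G. Cai, S. Pi and M. Sasaki, arXiv:1909.13728.
3. S. Weinberg, arXiv:astro-ph/0306304.
4. A. Hook, G. Marques-Tavares and D. Racco, arXiv:2010.03568.
5. D. Brzeminski, A. Hook and G. Marques-Tavares, arXiv:2203.13842.
6. D. Racco and D. Poletti, arXiv:2212.06602.
7. M. Loverde and Z. J. Weiner, arXiv:2208.11714.
8. G. Franciolini, D. Racco and F. Rompineve, arXiv:2306.17136.
9. D. N. Spergel and M. Zaldarriaga, arXiv:astro-ph/9705182.
10. D. Baumann and M. Zaldarriaga, arXiv:0901.0958; H. Lee, S.-C. Su and D. Baumann, arXiv:1408.6709.
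11. R. R. Caldwell, arXiv:gr-qc/9309025.
12. T. Boybeyi, L. Giombi, N. Jokela and K. Kajantie, arXiv:2611.23407.
13. N. Turok, U.-L. Pen and U. Seljak, arXiv:astro-ph/9706250.
14. D. Camargo Neves da Cunha and C. Ringeval, arXiv:2104.14231.
15. K. Chadan and P. C. Sabatier, *Inverse Problems in Quantum Scattering Theory*, Springer (1989).
16. D. A. Dicus and W. W. Repko, arXiv:astro-ph/0509096.
17. P. J. Bickel, C. A. J. Klaassen, Y. Ritov and J. A. Wellner, *Efficient and Adaptive Estimation for Semiparametric Models*, Johns Hopkins University Press (1993).
18. C. Yuan, arXiv:2609.17928.
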